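\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Def}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{An Affine Control Algorithm with Near-Optimal Backlog\\ for Every Separable Stochastic Convex Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies convex programs whose constraints are perturbed by random arrivals and enforced through queues. Without noise, the algorithm of Yu and Neely reaches the optimal cost with bounded queues. With noise, cost must be traded against backlog, and the best tradeoff has been known only in special families or limiting regimes. We determine it for every strictly feasible linear or separable convex instance, up to a squared logarithm. Suppose that some policy, possibly one that knows all future arrivals, has average cost $\bar f$ and mean backlog $q_k$ in queue $k$. Then an online algorithm has cost $\bar f+\delta$ and backlog $O(\log^2P)(1+q_k)$ in all queues at once. Here $P$ is polynomial in the problem size, in $1/\delta$, and in the inverse distance to capacity. The algorithm uses no extra capacity and needs no resource pooling condition. It is an affine function of logarithmically many moving averages of the arrivals, with coefficients given by a second-order cone program. An example shows that one logarithmic factor is unavoidable.
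\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n$, $m$ and $p$ be positive integers, and start from the convex program
\begin{align}
\text{minimize}\quad & f(\bb x)\label{eq:obj}\\
\text{subject to}\quad & g_k(\bb x)\le 0,\quad\forall k\in\{1,\ldots,m\},\\
&\bb x\in\X\subseteq\mathbb R^n.\label{eq:set}
\end{align}
In each slot $t\in\{0,1,\ldots\}$, a controller picks $\bb x(t)\in\X$ and pays $f(\bb x(t))$. Each constraint has a queue, which starts empty and evolves by
\begin{equation}\label{eq:queue}
Q_k(t+1)=\max\big\{Q_k(t)+g_k(\bb x(t))+\bb N^k\bxi(t),\,0\big\}.
\end{equation}
Here $\bxi(t)\in\mathbb R^p$ is random and $\bb N$ is an $m\times p$ matrix. Superscripts denote rows and entries of a matrix, so $\bb N^k$ is a row and $N^{kr}$ is an entry. In a network, $g_k$ is the mean net inflow to queue $k$, and $\bxi(t)$ is the deviation of the arrivals from their means.

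A \emph{policy} is any $\X$-valued random sequence defined on the same probability space as the noise. In particular, it may be clairvoyant and depend on the whole noise sequence. A policy is \emph{online} if $\bb x(t)$ depends only on $\bxi(0),\ldots,\bxi(t)$ and on independent randomization. The \emph{cost} and \emph{backlogs} of a policy are
\[
\bar f=\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\E f(\bb x(t)),\qquad
q_k=\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\E Q_k(t).
\]
For $\bb N=\bb 0$, the $O(1/t)$ rate of Yu and Neely \cite{YN17} says that the optimal cost is reached while the accumulated constraint violation stays bounded. With noise, this is impossible in general. The basic question of stochastic network optimization is then which vectors $(\bar f,q_1,\ldots,q_m)$ can be achieved in a given system, and by what algorithm. We answer it up to logarithmic factors under the following assumptions. Section~\ref{sec:convex} removes the linearity in the first one.

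\begin{Assumption}[Basic Assumptions]\label{as:basic}~
\begin{itemize}
\item $\X=\{\bb x\ge\bb 0:\bb B\bb x=\bb e\}$ is contained in $[0,1]^n$, $f(\bb x)=\bb c^T\bb x$, and $\bb g(\bb x)=\bb R\bb x+\bb b$.
\item There is a constant $\beta\ge2$ with $\|\bb c\|_1\le\beta$ and $\|\bb R^k\|_1+|b_k|+\|\bb N^k\|_1\le\beta$ for all $k$.
\item There are $\epsilon\in(0,1]$ and $\hat{\bb x}\in\X$ with $\hat x_j\ge\epsilon$ for all $j$ and $g_k(\hat{\bb x})\le-\epsilon$ for all $k$.
\end{itemize}
\end{Assumption}

\begin{Assumption}[Noise]\label{as:noise}
The vectors $\bxi(t)\in[-1,1]^p$ are i.i.d.\ with mean zero. There are numbers $\sigma_r\in(0,1]$ such that, with $\|\bb h\|_\sigma^2=\sum_r\sigma_r^2h_r^2$,
\[
\E e^{\bb h^T\bxi(t)}\le e^{\|\bb h\|_\sigma^2}\ \text{ whenever }\|\bb h\|_\infty\le1,
\qquad
\bb N\,\E[\bxi(t)\bxi(t)^T]=\bb N\,\mathrm{diag}(\sigma_1^2,\ldots,\sigma_p^2).
\]
\end{Assumption}

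Assumption~\ref{as:noise} holds when the coordinates are independent with variances $\sigma_r^2$, because $e^y\le1+y+y^2$ for $|y|\le1$. A second example appears in Section~\ref{sec:states}. Define $\nu_k=\|\bb N^k\|_2$. If each queue receives its own independent arrival stream of at most one unit per slot, then $\nu_k\le1$.

\subsection{New Algorithm}

Choose a cost tolerance $\delta\in(0,1]$ and put
\[
P=\frac{(n+m+p)\beta}{\epsilon\delta}\ge6,\qquad \Lambda=60\ln P .
\]
Let $\ell_0=1$ and $\ell_i=2^{i-1}$ for $i\ge1$. Let $L$ be the first index with $\ell_L\ge P^9$, and let $H=2\ell_L\le P^{10}$. We append a slack variable to each constraint and write $\bb z=(\bb x,\bb u)\in\mathbb R^{n+m}$ and $\bb A=[\bb R\ \ \bb I]$.

A \emph{plan} consists of a vector $\bar{\bb z}=(\bar{\bb x},\bar{\bb u})$, matrices $\bb C_1,\ldots,\bb C_{L-1}\in\mathbb R^{(n+m)\times p}$, and numbers $v_1,\ldots,v_m$. With $\bb C_0=\bb C_L=\bb 0$, $\bb K_i=\bb C_i-\bb C_{i-1}$ and $\bb G_i=\bb N+\bb A\bb C_i$, a plan must satisfy
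\begin{align}
&\bb B\bar{\bb x}=\bb e,\qquad \bb A\bar{\bb z}+\bb b=\bb 0,\qquad \bar{\bb z}\ge P^{-1}\bb 1,\qquad [\bb B\ \ \bb 0]\,\bb C_i=\bb 0\quad\forall i,\label{eq:p1}\\
&\text{column $r$ of $\bb C_i$ is zero whenever }\ell_i\sigma_r^2<\Lambda,\label{eq:p2}\\
&4\Big(\Lambda\sum_{i=1}^{L}\ell_i^{-1}\|\bb K_i^j\|_\sigma^2\Big)^{1/2}\le\bar z_j,\quad\forall j\in\{1,\ldots,n+m\},\label{eq:p3}\\
&\Big(2\Lambda\sum_{i=0}^{L-1}\ell_i\|\bb G_i^k\|_\sigma^2\Big)^{1/2}\le v_k,\qquad\Lambda\nu_k\le v_k,\quad\forall k\in\{1,\ldots,m\}.\label{eq:p4}
\end{align}
These are linear and second-order cone constraints in $O((n+m)p\log P)$ variables. Minimizing any linear function of $f(\bar{\bb x}),v_1,\ldots,v_m$ over plans is therefore a second-order cone program of polynomial size. It is solved once, before the system starts.

\begin{algorithm}
\caption{}\label{alg:main}
Take a plan, and set $\bxi(t)=\bb 0$ for $t<0$. In each slot $t\in\{0,1,\ldots\}$:
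\begin{itemize}
\item Update the moving averages
\[
\bb w_i(t)=\frac1{\ell_i}\sum_{s=\ell_i}^{2\ell_i-1}\bxi(t-s),\qquad\forall i\in\{1,\ldots,L\}.
\]
\item Compute $\bb z(t)=\bar{\bb z}+\sum_{i=1}^L\bb K_i\bb w_i(t)$.
\item If the first $n$ coordinates of $\bb z(t)$ are nonnegative, use them as $\bb x(t)$. Otherwise use $\bb x(t)=\bar{\bb x}$.
\end{itemize}
\end{algorithm}

By \eqref{eq:p1}, Algorithm~\ref{alg:main} always picks a point of $\X$. It is online, and the coordinates of $\bb z(t)$ can be computed in parallel.

The algorithm passes each fluctuation of the arrivals through $L$ stages. Stage $i$ stores the fluctuation for about $\ell_i$ slots, spread over the queues in the pattern $\bb G_i$. The action $\bb K_i$ converts one pattern into the next. Constraint \eqref{eq:p3} leaves room for these conversions, and \eqref{eq:p4} measures the storage.

Our main result, Theorem~\ref{thm:main}, is that this small family of algorithms is nearly as good as all policies together. For every policy with cost $\bar f$ and finite backlogs $q_k$, some plan gives
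\[
\E f(\bb x(t))\le\bar f+\delta,\qquad \E Q_k(t)\le O(\log^2P)\,(1+\nu_k+q_k),\qquad\forall k,\ \forall t .
\]
The hidden constant is absolute. To find the plan, one needs only the targets $q_k$, and not the policy that attains them.

\subsection{The Drift-Plus-Penalty Algorithm and Known Tradeoffs}

The drift-plus-penalty algorithm \cite{Neely10} extends backpressure \cite{TE92}. It comes within $\delta$ of the optimal cost with backlog $O(1/\delta)$, and is the stochastic counterpart of the dual subgradient method discussed in \cite{YN17}. The ideas of \cite{YN17} remove this tradeoff in deterministic networks \cite{YN18}.

With noise, the best tradeoff depends on the instance. Berry and Gallager \cite{BG02} proved a backlog lower bound of order $\delta^{-1/2}$ for one link with a strictly convex power curve. Neely matched it, up to a logarithm, in multiuser downlinks \cite{Neely07}, and obtained logarithmic backlog for a class of flow control problems \cite{Neely06}. Huang and Neely \cite{HN11} reached both rates, up to logarithms, when the dual function has a unique maximizer with linear or quadratic growth. Theorem~\ref{thm:main} differs from these results in three ways:
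\begin{enumerate}
\item It assumes nothing about the shape of the dual function or the uniqueness of multipliers.
\item It compares against the optimum of the given instance, queue by queue. The size of the network enters the comparison only through a logarithm.
\item The benchmark is allowed to see the future.
\end{enumerate}

\subsection{Heavy Traffic, Achievable Regions and Affine Rules}

For a fixed network whose load tends to capacity, max-weight policies are asymptotically optimal under complete resource pooling, which is a single-bottleneck condition \cite{Stolyar04,DL08}. Shah, Walton and Zhong \cite{SWZ14} asked how the optimal backlog depends on the schedule set and the load. They gave a bound in terms of the number of capacity constraints, which has the optimal order in heavy traffic for the input-queued switch. For further work on that switch see \cite{MS16,AW26}, and for the generalized switch in heavy traffic see \cite{XSRG26}. Such specialized results are sharper than ours in their own regimes. They do not approximate the optimum of an arbitrary multihop instance at an arbitrary load.

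The achievable region method \cite{BPT94,KK94} bounds the performance of all policies by a tractable program, but has no general approximation guarantee. Exact optimal control is EXP-complete for a class of closed networks \cite{PT99}. To our knowledge, Theorem~\ref{thm:main} is the first polylogarithmic approximation of the achievable region for a general class of networks with many bottlenecks.

Two ingredients are borrowed. Optimizing over affine functions of past disturbances is standard in robust optimization and control \cite{BGGN04,GKM06}. Part 2 of Lemma~\ref{lm:size} is a form of the level-one inequality from the analysis of Boolean functions \cite{Talagrand96}. The new step is the converse in Section~\ref{sec:converse}. It regresses an arbitrary policy on the noise, bounds the coefficients using only the nonnegativity of actions and queues, and folds the coefficients of future arrivals onto the past.

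\subsection{Network Control Problems}

Section~\ref{sec:apps} applies the result to three settings: delay minimization in multihop networks; separable convex programs, including the flow and power control problem of \cite{YN17}; and the finite-state framework of \cite{Neely10}. Section~\ref{sec:example} shows that a logarithmic loss is necessary.

\section{Preliminaries and Basic Analysis}

This section gives one concentration lemma, which is used in both directions of the main theorem, and the basic properties of Algorithm~\ref{alg:main}.

\subsection{Preliminaries}

\begin{Def}[Size of a Linear Form]
For a finite sum $S=\sum_s\bb h(s)^T\bxi(s)$ with deterministic coefficients, the \emph{size} of $S$ is
\[
\max\Big\{\Big(\Lambda\sum_s\|\bb h(s)\|_\sigma^2\Big)^{1/2},\ \Lambda\max_s\|\bb h(s)\|_\infty\Big\}.
\]
\end{Def}

\begin{Lem}\label{lm:size}
Let $S$ have size at most $\rho$.
\begin{enumerate}
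\item $\Pr[S>2\rho]\le e^{-\Lambda}$.
\item Let $W$ be any random variable with $0\le W\le ye^\Lambda$ and $\E W\le y$. Then $\E[WS]\le3\rho y$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\rho=0$, then $S=0$. Otherwise, Assumption~\ref{as:noise} gives $\E e^{\Lambda S/\rho}\le e^\Lambda$. Hence $\Pr[S>2\rho+a]\le e^{-\Lambda-\Lambda a/\rho}$ for all $a\ge0$, which proves part 1. Integrating over $a$ gives $\E(S-2\rho)^+\le\rho e^{-\Lambda}$. Therefore
\[
\E[WS]\le2\rho\,\E W+ye^\Lambda\,\E(S-2\rho)^+\le3\rho y.\qedhere
\]
\end{proof}

Write $d_k(t)=g_k(\bb x(t))+\bb N^k\bxi(t)$, so that $|d_k(t)|\le\beta$. Unrolling \eqref{eq:queue} gives
\begin{equation}\label{eq:lindley}
Q_k(t)=\max_{0\le t_0\le t}\ \sum_{t'=t_0}^{t-1}d_k(t').
\end{equation}
We also use Kingman's bound \cite{Kingman62}: for i.i.d.\ increments with mean $-\mu<0$ and variance $s^2$, the expected supremum of the partial sums is at most $s^2/(2\mu)$.

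\subsection{Properties of the Virtual Queues}

Let $\bb w_0(t)=\bxi(t)$. For $i\in\{0,\ldots,L-1\}$, define a signed \emph{virtual queue} by
\[
\bb V_i(0)=\bb 0,\qquad\bb V_i(t+1)=\bb V_i(t)+\bb w_i(t)-\bb w_{i+1}(t).
\]
Put $\bb Y(t)=\sum_{i=0}^{L-1}\bb G_i\bb V_i(t)$.

\begin{Lem}\label{lm:virtual}
Under Algorithm~\ref{alg:main}, the following hold for all $t\ge0$.
\begin{enumerate}
\item $\bb A\bb z(t)+\bb b+\bb N\bxi(t)=\bb Y(t+1)-\bb Y(t)+\bb N\bb w_L(t)$.
\item $z_j(t)-\bar z_j$ has size at most $\bar z_j/4$, and $|z_j(t)-\bar z_j|\le P^{11}/4$.
\item $Y_k(t)$ depends only on $\bxi(t-H+1),\ldots,\bxi(t-1)$ and has size at most $v_k$.
\item $\bb N^k\bb w_L(t)$ has size at most $1/(8P)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Dropping the terms with negative time index cannot increase a size, so we ignore that boundary.
\begin{enumerate}
\item We have $\bb A\bar{\bb z}+\bb b=\bb 0$, $\bb A\bb K_i=\bb G_i-\bb G_{i-1}$ and $\bb G_0=\bb G_L=\bb N$. So the left side equals
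\[
\bb G_0\bb w_0(t)+\sum_{i=1}^L(\bb G_i-\bb G_{i-1})\bb w_i(t)=\sum_{i=0}^{L-1}\bb G_i\big(\bb w_i(t)-\bb w_{i+1}(t)\big)+\bb N\bb w_L(t).
\]

\item The windows are disjoint, and each of the $\ell_i$ lags in window $i$ has coefficient $\bb K_i^j/\ell_i$. By \eqref{eq:p3}, the first term in the size is at most $\bar z_j/4$. If $K_i^{jr}\ne0$, then $\ell_i\sigma_r^2\ge\Lambda$ by \eqref{eq:p2}, and so
\[
\Big(\frac{K_i^{jr}}{\ell_i}\Big)^2=\frac{\sigma_r^2(K_i^{jr})^2/\ell_i}{\ell_i\sigma_r^2}\le\frac{\bar z_j^2}{16\Lambda^2}.
\]
This bounds the second term. Since $\bar{\bb x}\in\X$ and $\bar{\bb u}=-\bb g(\bar{\bb x})$, we have $\bar z_j\le\beta$. There are at most $pH$ coefficients, so $|z_j(t)-\bar z_j|\le pH\beta/4\le P^{11}/4$.

\item Let $F_i(s)$ be the fraction of the lags in window $i$ that are smaller than $s$, where window $0$ is $\{0\}$. The coefficient of $\bxi(t-s)$ in $\bb V_i(t)$ is $\psi_i(s)=F_i(s)-F_{i+1}(s)\ge0$. It vanishes for $s\ge H$, and $\sum_i\psi_i(s)\le1$. The sum $\sum_s\psi_i(s)$ is the difference between the mean lags of windows $i+1$ and $i$, which is at most $2\ell_i$.

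The coefficient of $\bxi(t-s)$ in $Y_k(t)$ is $\bb h(s)=\sum_i\psi_i(s)\bb G_i^k$. By convexity and \eqref{eq:p4},
\[
\Lambda\sum_s\|\bb h(s)\|_\sigma^2\le2\Lambda\sum_i\ell_i\|\bb G_i^k\|_\sigma^2\le v_k^2.
\]
If $\ell_i\sigma_r^2\ge\Lambda$, then \eqref{eq:p4} gives $|G_i^{kr}|\le v_k/\Lambda$. Otherwise $G_i^{kr}=N^{kr}$, and $|N^{kr}|\le\nu_k\le v_k/\Lambda$. Hence $\Lambda\|\bb h(s)\|_\infty\le v_k$.

\item The size is at most $\beta\max\{(\Lambda/\ell_L)^{1/2},\Lambda/\ell_L\}$. Since $\Lambda\le P^3$, $\ell_L\ge P^9$ and $\beta\le P/3$, this is at most $1/(3P^2)\le1/(8P)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Properties of the Exceptional Slots}

Call slot $t$ \emph{regular} if, for all $j$ and $k$,
\[
z_j(t)\ge\frac{\bar z_j}2,\qquad|Y_k(t)|\le2v_k,\qquad|Y_k(t+1)|\le2v_k,\qquad\bb N^k\bb w_L(t)\le\frac1{4P}.
\]
Let $\chi(t)=1$ if slot $t$ is not regular, and $\chi(t)=0$ otherwise. Define
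\[
D(t_0,t)=\sum_{t'=t_0}^{t-1}\Big(P^{12}\chi(t')-\frac1{4P}\Big),\qquad
U(t)=\max_{0\le t_0\le t}\sum_{t'=t_0}^{t-1}\Big(P^{13}\chi(t')-\frac1{4P}\Big).
\]
The spare factor $P$ in $U(t)$ is used only in Section~\ref{sec:states}.

\begin{Lem}\label{lm:bad}
For all $t\ge0$, we have $\E\chi(t)\le3P^{-59}$ and $\E U(t)\le P^{-3}$.
\end{Lem}

\begin{proof}
Regularity consists of $n+6m\le3P$ one-sided conditions. By Lemmas~\ref{lm:size} and \ref{lm:virtual}, each fails with probability at most $e^{-\Lambda}=P^{-60}$. Thus $\E\chi(t)\le\pi$, where $\pi=3P^{-59}$.

The variable $\chi(t)$ is a function of $\bxi(t-H+1),\ldots,\bxi(t)$. So the variables $\chi(t')$ within one residue class modulo $H$ are independent. Fix a class, and let $Z_j$ count the exceptional slots among its last $j$ slots before $t$. Put $a=P^{-14}/4$, so that $\pi\le a/8$. The class contributes at most $P^{13}\sum_j(Z_j-aj)^+$ to $U(t)$. We have
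\[
\E(Z_j-aj)^+\overset{(a)}\le2e^{-aj/2}\,\E\big(e^{Z_j}-1\big)\overset{(b)}\le4\pi j\,e^{2\pi j-aj/2}\le4\pi j\,e^{-aj/4},
\]
where (a) uses $e^Z-1\ge(Z/2)e^{Z/2}$ for $Z\ge0$, and (b) uses $\E e^{Z_j}\le e^{2\pi j}$ and $e^y-1\le ye^y$. Since $\sum_jje^{-yj}\le y^{-2}$, summing over $j$ and over the classes gives
\[
\E U(t)\le HP^{13}\cdot\frac{64\pi}{a^2}\le3072\,P^{-8}\le P^{-3}.\qedhere
\]
\end{proof}

\section{Performance Analysis of Algorithm~\ref{alg:main}}

This section first shows that every plan can be achieved online. It then shows that every policy yields a plan.

\subsection{An Upper Bound on the Net Inflow}

\begin{Lem}\label{lm:inflow}
Under Algorithm~\ref{alg:main}, $\sum_{t'=t_0}^{t-1}d_k(t')\le4v_k+D(t_0,t)$ for all $k$ and all $0\le t_0\le t$.
\end{Lem}

\begin{proof}
Let $\hat Y_k(t)$ be the projection of $Y_k(t)$ onto $[-2v_k,2v_k]$. It suffices to show that in every slot
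\begin{equation}\label{eq:step}
d_k(t)\le\hat Y_k(t+1)-\hat Y_k(t)+P^{12}\chi(t)-\frac1{4P}.
\end{equation}
In a regular slot, $\bb z(t)=(\bb x(t),\bb u(t))$ with $u_k(t)\ge1/(2P)$, and neither projection is active. Part 1 of Lemma~\ref{lm:virtual} gives
\[
d_k(t)=Y_k(t+1)-Y_k(t)+\bb N^k\bb w_L(t)-u_k(t),
\]
which implies \eqref{eq:step}. In any slot, parts 1 and 2 of Lemma~\ref{lm:virtual} give
\[
|\hat Y_k(t+1)-\hat Y_k(t)|\le\big|\bb A^k(\bb z(t)-\bar{\bb z})\big|+2\beta\le P^{12}/4+2\beta .
\]
Since $d_k(t)\le\beta$, inequality \eqref{eq:step} also holds when $\chi(t)=1$.
\end{proof}

\subsection{Cost and Backlog}

\begin{Thm}[Achievability]\label{thm:achieve}
For every plan and all $t\ge0$, Algorithm~\ref{alg:main} satisfies
\[
\E f(\bb x(t))\le f(\bar{\bb x})+\delta/2,\qquad Q_k(t)\le4v_k+U(t)\quad\forall k,
\]
where $\E U(t)\le P^{-3}$.
\end{Thm}

\begin{proof}
The backlog bound follows from \eqref{eq:lindley} and Lemmas~\ref{lm:bad} and \ref{lm:inflow}. The first $n$ coordinates of $\bb z(t)$ have mean $\bar{\bb x}$, and they differ from $\bb x(t)$ only if $\chi(t)=1$. By part 2 of Lemma~\ref{lm:virtual}, the expected cost exceeds $f(\bar{\bb x})$ by at most $\beta P^{11}\E\chi(t)\le1/P\le\delta/2$.
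\end{proof}

\subsection{A Converse for Clairvoyant Policies}\label{sec:converse}

Throughout this subsection, fix any policy with cost $\bar f$ and finite backlogs $q_k$. The symbols $\bb x(t)$ and $\bb Q(t)$ now refer to this policy. Let $u_k(t)=Q_k(t+1)-Q_k(t)-d_k(t)\in[0,\beta]$ be its unused service, and let $\bb z(t)=(\bb x(t),\bb u(t))$. Then
\begin{equation}\label{eq:balance}
\bb Q(t+1)-\bb Q(t)=\bb A\bb z(t)+\bb b+\bb N\bxi(t).
\end{equation}

\begin{Lem}\label{lm:stationary}
There is a stationary process $(\bb z(t),\bb Q(t),\bxi(t))$, $t\in\mathbb Z$, with the following properties. The noise is i.i.d.\ with the original law. For all $t$, we have $\bb x(t)\in\X$, $\bb z(t)\in[0,\beta]^{n+m}$, $\bb Q(t)\ge\bb 0$, $|Q_k(t+1)-Q_k(t)|\le\beta$, and \eqref{eq:balance}. Finally, $\E f(\bb x(0))\le\bar f$ and $\E Q_k(0)\le q_k$.
\end{Lem}

\begin{proof}
Extend the noise to negative times by independent copies, and extend $\bb z$ and $\bb Q$ by zero. Shift the process by an independent time that is uniform on $\{0,\ldots,T-1\}$. The resulting laws are tight in the product topology, because $\bb z$ and $\bxi$ are bounded and the $q_k$ are finite. Any weak limit as $T\to\infty$ is stationary and has the original noise law. Each pathwise condition is closed and holds with probability tending to one, so it holds in the limit. The cost bound follows from bounded continuity of $f$, and the backlog bound from lower semicontinuity.
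\end{proof}

We build a plan from this stationary process. Let $\eta=\delta/(2\beta)$ and
\[
\bar{\bb z}=(1-\eta)\,\E\bb z(0)+\eta\,\big(\hat{\bb x},-\bb g(\hat{\bb x})\big).
\]
Let $M$ be the power of two with $(72\Lambda)^2\le M<2(72\Lambda)^2$, and put $\tau_i=\ell_i/M$. Call the pair $(i,r)$ \emph{active} if $1\le i\le L-1$ and $\tau_i\sigma_r^2\ge\Lambda$. For an active pair, $\tau_i$ is an integer power of two. Define
\[
\theta_{ir}(s)=\min\big\{1,\,(2-|s|/\tau_i)^+\big\}\ \text{ if $(i,r)$ is active},\qquad\theta_{ir}(s)=0\ \text{ otherwise}.
\]
For an active pair, $\theta_{ir}(0)=1$ and $\sum_{s\in\mathbb Z}\theta_{ir}(s)=3\tau_i$. Finally, set
\begin{equation}\label{eq:regress}
C_i^{jr}=\frac1{\sigma_r^2}\sum_{s\in\mathbb Z}\theta_{ir}(s)\,\E\big[z_j(0)\,\xi_r(s)\big].
\end{equation}
The sum covers both past and future noise, but Algorithm~\ref{alg:main} applies the result to past noise only. The algorithm also runs on a time scale $M$ times slower than that of \eqref{eq:regress}.

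\begin{Lem}\label{lm:linear}
Constraints \eqref{eq:p1} and \eqref{eq:p2} hold, and $f(\bar{\bb x})\le\bar f+\delta/2$.
\end{Lem}

\begin{proof}
Taking expectations in \eqref{eq:balance} gives $\bb A\,\E\bb z(0)+\bb b=\bb 0$. The vector $(\hat{\bb x},-\bb g(\hat{\bb x}))$ solves the same equation, and its entries are at least $\epsilon$. Hence $\bb A\bar{\bb z}+\bb b=\bb 0$ and $\bar z_j\ge\eta\epsilon\ge1/P$. Convexity gives $\bar{\bb x}\in\X$. Since $\bb B\bb x(0)=\bb e$ is constant and the noise has mean zero, $[\bb B\ \ \bb 0]\bb C_i=\bb 0$. Constraint \eqref{eq:p2} follows from the definition of an active pair. Mixing in $\hat{\bb x}$ raises the cost by at most $\eta\|\bb c\|_1\le\delta/2$.
\end{proof}

\begin{Lem}\label{lm:rate}
Constraint \eqref{eq:p3} holds.
\end{Lem}

\begin{proof}
Fix $j$, and let $\alpha^2=\sum_{i=1}^L\tau_i^{-1}\|\bb K_i^j\|_\sigma^2$. Put $\phi_{ir}=\theta_{ir}-\theta_{i-1,r}$. Substituting \eqref{eq:regress} for one factor of each square gives
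\[
\alpha^2=\E[z_j(0)S],\qquad S=\sum_s\bb h(s)^T\bxi(s),\qquad h_r(s)=\sum_{i=1}^L\frac{K_i^{jr}}{\tau_i}\,\phi_{ir}(s).
\]
The functions $\theta_{ir}$ are nondecreasing in $i$ for $i\le L-1$, and $\theta_{Lr}=0$. Hence $\sum_i|\phi_{ir}(s)|\le2$ and $\sum_s|\phi_{ir}(s)|\le3\tau_i$. By the Cauchy--Schwarz inequality,
\[
\sum_s\|\bb h(s)\|_\sigma^2\le2\sum_{i,r}\sigma_r^2\,\frac{(K_i^{jr})^2}{\tau_i^2}\sum_s|\phi_{ir}(s)|\le6\alpha^2 .
\]
If $K_i^{jr}\ne0$, then $\tau_i\sigma_r^2\ge\Lambda$, so $|K_i^{jr}|/\tau_i\le\alpha/\sqrt\Lambda$. Thus $|h_r(s)|\le2\alpha/\sqrt\Lambda$, and $S$ has size at most $3\alpha\sqrt\Lambda$.

Apply part 2 of Lemma~\ref{lm:size} with $W=z_j(0)$ and $y=2\bar z_j$. This is allowed because $\E z_j(0)\le2\bar z_j$ and $0\le z_j(0)\le\beta\le ye^\Lambda$. We obtain $\alpha^2\le18\alpha\sqrt\Lambda\,\bar z_j$. The left side of \eqref{eq:p3} is therefore
\[
4\alpha\sqrt{\Lambda/M}\le72\Lambda\bar z_j/\sqrt M\le\bar z_j.\qedhere
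\]
\end{proof}

\begin{Lem}\label{lm:storage}
Constraint \eqref{eq:p4} holds with $v_k=720\Lambda^2(1+\nu_k+q_k)$.
\end{Lem}

\begin{proof}
Fix $k$. For an inactive pair, $G_i^{kr}=N^{kr}$. For each $r$, the inactive indices $i\le L-1$ satisfy $\ell_i\sigma_r^2<M\Lambda$. Summing a geometric series gives
\begin{equation}\label{eq:inactive}
\sum_{(i,r)\text{ inactive},\ i\le L-1}\ell_i\sigma_r^2(G_i^{kr})^2\le2M\Lambda\nu_k^2 .
\end{equation}

For an active pair, multiply \eqref{eq:balance} at $t=0$ by $\theta_{ir}(s)\xi_r(s)$, take expectations, and sum over $s$. By Assumption~\ref{as:noise}, $\E[\bb N^k\bxi(0)\,\xi_r(s)]$ equals $\sigma_r^2N^{kr}$ for $s=0$ and vanishes otherwise. Hence
\[
\sigma_r^2G_i^{kr}=\sum_s\theta_{ir}(s)\,\E\big[(Q_k(1)-Q_k(0))\,\xi_r(s)\big].
\]
Let $\alpha^2=\sum_{(i,r)\text{ active}}\tau_i\sigma_r^2(G_i^{kr})^2$. Then $|G_i^{kr}|\le\alpha/\sqrt\Lambda$ for active pairs, and
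\[
\alpha^2=\E\big[(Q_k(1)-Q_k(0))S\big],\qquad S=\sum_s\bb h(s)^T\bxi(s),\qquad h_r(s)=\sum_i\tau_iG_i^{kr}\theta_{ir}(s).
\]
Put $y=1+q_k$. Split $Q_k(t)=W(t)+W'(t)$, where $W(t)=\min\{Q_k(t),ye^\Lambda\}$. We bound the two parts separately.
\begin{itemize}
\item By stationarity, $\E[(W(1)-W(0))S]=\E[W(0)S']$, where $S'$ has coefficients $\bb h(s+1)-\bb h(s)$. For an active pair, $\theta_{ir}(s+1)-\theta_{ir}(s)$ equals $-1/\tau_i$ for $\tau_i\le s<2\tau_i$, equals $1/\tau_i$ for $-2\tau_i\le s<-\tau_i$, and vanishes elsewhere. These ranges are disjoint for different $i$. So the nonzero coefficients of $S'$ are the numbers $\pm G_i^{kr}$, with each active pair occurring $2\tau_i$ times. It follows that $S'$ has size at most $\alpha\sqrt{2\Lambda}$. Part 2 of Lemma~\ref{lm:size} gives $\E[W(0)S']\le3\alpha\sqrt{2\Lambda}\,y$.

\item We have $|W'(1)-W'(0)|\le\beta$. By Markov's inequality, this difference is nonzero with probability at most $2e^{-\Lambda}$. Also, $|S|\le\sum_{(i,r)\text{ active}}3\tau_i^2|G_i^{kr}|\le pH^2\alpha$. Hence $\E[(W'(1)-W'(0))S]\le2\beta pH^2e^{-\Lambda}\alpha\le\alpha$.
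\end{itemize}
Together these give $\alpha\le3\sqrt{2\Lambda}\,y+1\le5\sqrt\Lambda\,y$. Using $\ell_i=M\tau_i$ and \eqref{eq:inactive},
\[
2\Lambda\sum_{i=0}^{L-1}\ell_i\|\bb G_i^k\|_\sigma^2\le2\Lambda M\big(25\Lambda y^2+2\Lambda\nu_k^2\big)\le50M\Lambda^2(y+\nu_k)^2\le v_k^2 .
\]
The remaining inequality $\Lambda\nu_k\le v_k$ is clear.
\end{proof}

\begin{Thm}[Converse]\label{thm:converse}
If some policy has cost $\bar f$ and finite backlogs $q_k$, then there is a plan with $f(\bar{\bb x})\le\bar f+\delta/2$ and $v_k=720\Lambda^2(1+\nu_k+q_k)$ for all $k$.
\end{Thm}

\begin{proof}
Combine Lemmas~\ref{lm:linear}, \ref{lm:rate} and \ref{lm:storage}.
\end{proof}

\subsection{Near-Optimality of Algorithm~\ref{alg:main}}

Theorems~\ref{thm:achieve} and \ref{thm:converse} together give the main result.

\begin{Thm}\label{thm:main}
Let Assumptions~\ref{as:basic} and \ref{as:noise} hold, and let $q_1,\ldots,q_m\ge0$ be targets that some policy meets. Fix $v_k=720\Lambda^2(1+\nu_k+q_k)$, and choose a plan that minimizes $f(\bar{\bb x})$. Let $\bar f$ be the cost of any policy, online or clairvoyant, whose backlogs are at most $q_1,\ldots,q_m$. Then, for all $t\ge0$, Algorithm~\ref{alg:main} satisfies
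\[
\E f(\bb x(t))\le\bar f+\delta,\qquad\E Q_k(t)\le3000\Lambda^2(1+\nu_k+q_k),\quad\forall k\in\{1,\ldots,m\}.
\]
Moreover, in each slot, with probability at least $1-P^{-3}$, all $Q_k(t)$ are below these bounds simultaneously.
\end{Thm}

\section{Application: Control of Stochastic Networks}\label{sec:apps}

\subsection{Multihop Routing and Scheduling}

Consider a network with one queue for each node and commodity. There is one rate variable $x_j\in[0,1]$ for each link and commodity. The rates satisfy $\bb W\bb x\le\bb 1$ in every slot, where $\bb W$ is any nonnegative matrix that describes link capacities and interference. The queues receive independent i.i.d.\ arrival streams with values in $[0,1]$. Data is divisible, and a queue can send only what it holds at the start of a slot.

Let $g_k$ be the mean arrival rate plus the incoming rates minus the outgoing rates. After slack variables are added, Assumption~\ref{as:basic} holds for some $\epsilon>0$ whenever the arrival rates are in the interior of the capacity region. Let $\kappa_k$ be the largest amount that can enter queue $k$ in one slot.

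\begin{Cor}\label{cor:network}
Fix weights $\gamma_k\ge0$, and let $\mathrm{OPT}$ be the infimum of $\sum_k\gamma_kq_k$ over all stable clairvoyant routing and scheduling policies. Take $f=0$ and $\delta=1$, and choose a plan that minimizes $\sum_k\gamma_kv_k$. Under Algorithm~\ref{alg:main}, the physical backlogs $\tilde Q_k(t)$ satisfy, for all $t$,
\[
\sum_k\gamma_k\,\E\tilde Q_k(t)\le3000\Lambda^2\Big(\mathrm{OPT}+2\sum_k\gamma_k\Big)+\sum_k\gamma_k\kappa_k .
\]
\end{Cor}

\begin{proof}
Given a physical policy, let $\bb x(t)$ be the amounts it actually transfers. Its queues then obey \eqref{eq:queue}, so Theorem~\ref{thm:converse} applies with $\nu_k\le1$.

Conversely, given rates $\bb x(t)$, let each queue send as much as it can, up to those rates. We show $\tilde Q_k(t)\le Q_k(t)+\kappa_k$ by induction. If queue $k$ holds less than its total outgoing rate, then $\tilde Q_k(t+1)\le\kappa_k$. Otherwise $\tilde Q_k(t+1)\le\tilde Q_k(t)+d_k(t)\le Q_k(t+1)+\kappa_k$. Theorem~\ref{thm:achieve} completes the proof.
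\end{proof}

In any system satisfying Assumption~\ref{as:basic}, the controller can be restricted to vertices of $\X$ at the price of adding $2(m+1)\beta$ to each backlog. To see this, keep a pool of mass $m+1$, initially $m+1$ copies of any one vector $(f(\bb x),\bb g(\bb x))$. In slot $t$, add $(f(\bb x(t)),\bb g(\bb x(t)))$ to the pool. By Carath\'eodory's theorem, the pool is now a nonnegative combination of at most $m+2$ vertex images with total weight $m+2$. One of them has weight at least one, so use that vertex and remove one unit of it. Sums over any time interval change by at most $2(m+1)\beta$. The long-run cost is therefore unchanged, and \eqref{eq:lindley} gives the claim.

\subsection{Separable Convex Programs and Joint Flow and Power Control}\label{sec:convex}

Now let $\bb x=(\bb x_1,\ldots,\bb x_J)$, where each block $\bb x_b$ lies in a compact convex set $\X_b\subseteq[0,1]^d$. Let
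\[
\X=\{\bb x\in\X_1\times\cdots\times\X_J:\ h_l(\bb x)\le0,\ \forall l\in\{1,\ldots,m'\}\}.
\]
The constraints $h_l$ must hold in every slot. In place of Assumption~\ref{as:basic}, suppose the following for some $\beta\ge2$ and $\epsilon\in(0,1]$:
\begin{itemize}
\item Each of $f$, $g_k$ and $h_l$ is a sum of $J$ convex functions, one for each block.
\item Each summand is bounded in absolute value by $\beta$ and is $\beta$-Lipschitz in the maximum norm, and $\|\bb N^k\|_1\le\beta$.
\item Some $\hat{\bb x}\in\X$ has $g_k(\hat{\bb x})\le-\epsilon$ and $h_l(\hat{\bb x})\le-\epsilon$ for all $k$ and $l$.
\end{itemize}

\begin{Thm}\label{thm:convex}
Under these conditions and Assumption~\ref{as:noise}, suppose that some policy has cost $\bar f$ and finite backlogs $q_k$. Then there is an online policy with $\E f(\bb x(t))\le\bar f+\delta$ and
\[
\E Q_k(t)\le O\Big(d^2\log^2\frac{(J+m+m'+p)\beta}{\epsilon\delta}\Big)(1+\nu_k+q_k),\qquad\forall k,\ \forall t .
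\]
\end{Thm}

\begin{proof}
Let $\eta=\epsilon\delta/(6J\beta^2)$ and $\kappa=\eta\epsilon/2$. Choose a $\kappa/(J\beta)$-net of each $\X_b$ in the maximum norm, with at most $n_0=\lceil J\beta/\kappa\rceil^d$ points. Rounding $\bb x$ to the nets changes each of $f,g_k,h_l$ by at most $\kappa$.

Form a linear system whose variables are one probability vector on each net. Its functions $\tilde f,\tilde g_k,\tilde h_l$ are the expected values of $f,g_k,h_l$. Impose $\tilde h_l\le0$ through the slack variables $-\tilde h_l/(J\beta)\in[0,1]$. By Jensen's inequality and \eqref{eq:lindley}, playing the mean point turns a policy for the linear system into a policy for the original one. Neither the cost nor any queue increases.

Mix the rounding of $\hat{\bb x}$ with the uniform distributions, giving the latter weight $\epsilon/(8J\beta)$. The result has $\tilde g_k,\tilde h_l\le-\epsilon/4$, and all its variables are at least $\epsilon/(8J\beta n_0)$. So the linear system satisfies Assumption~\ref{as:basic}, and its value of $\log P$ is $O\big(d\log\frac{(J+m+m'+p)\beta}{\epsilon\delta}\big)$.

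Finally, map the given policy to the mixture of the roundings of $\bb x(t)$ and $\hat{\bb x}$, with weights $1-\eta$ and $\eta$. This mixture has $\tilde h_l\le-\eta\epsilon+\kappa\le0$ and $\tilde f\le f(\bb x(t))+2\eta J\beta+\kappa\le f(\bb x(t))+\delta/2$. Its net inflow satisfies
\[
\tilde g_k+\bb N^k\bxi(t)\le(1-\eta)\,d_k(t)+\eta\big(\bb N^k\bxi(t)-\epsilon/2\big).
\]
By \eqref{eq:lindley} and Kingman's bound, its backlogs are at most $q_k+\eta\beta^2/\epsilon\le q_k+1$. Apply Theorem~\ref{thm:main} to the linear system with tolerance $\delta/2$.
\end{proof}

For example, take the multipath flow and power control problem of \cite{YN17}, and let data reach the sources at random. The path rates, link powers and discard rates are scalar blocks. Each link constraint, which bounds the total flow by $\log(1+\text{power})$, is separable and convex. So Theorem~\ref{thm:convex} applies with $d=1$ to any separable Lipschitz convex costs, under strict feasibility. For fixed $d$, the cone program has size polynomial in the problem size, $\beta$, $1/\epsilon$ and $1/\delta$. Taking $J=1$ covers nonseparable programs, at the price of the factor $d^2$ and a cone program of size exponential in $d$.

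\subsection{Random Channel States}\label{sec:states}

In the framework of \cite{Neely10}, the noise also determines which actions are available. An i.i.d.\ state $\omega(t)\in\{1,\ldots,p\}$, with probabilities $\pi_r\ge\epsilon$, is observed at the start of each slot. In state $r$ the controller may time-share among at most $J$ actions. Action $a$ has cost $f(r,a)$ and adds $g_k(r,a)$ to queue $k$, which is then truncated at zero. These numbers are bounded in absolute value by $\beta\ge2$. Suppose that there are default actions $\hat a_r$, possibly time-shared, with $\sum_r\pi_rg_k(r,\hat a_r)\le-\epsilon$ for all $k$.

\begin{Thm}\label{thm:states}
In this model, suppose that some clairvoyant policy has cost $\bar f$ and finite backlogs $q_k$. Then there is an online policy with cost at most $\bar f+\delta$ and
\[
\E Q_k(t)\le O\Big(\log^2\frac{pJm\beta}{\epsilon\delta}\Big)(q_k+\beta p),\qquad\forall k,\ \forall t .
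\]
\end{Thm}

\begin{proof}
We build an auxiliary system of the form \eqref{eq:queue}. Its variables $x_{ra}\ge0$, with $\sum_ax_{ra}\le1$, are \emph{orders} to replace the default by action $a$ in state $r$. Its cost is $\sum_{r,a}x_{ra}(f(r,a)-f(r,\hat a_r))$, plus the constant mean cost of the defaults. It has $m$ main queues and $p$ order queues $O_r$, with respective increments
\[
g_k(\omega(t),\hat a_{\omega(t)})+\sum_{r,a}x_{ra}(t)\big(g_k(r,a)-g_k(r,\hat a_r)\big)
\qquad\text{and}\qquad
\sum_ax_{ra}(t)-1_{\{\omega(t)=r\}} .
\]
Let $\xi_r(t)=1_{\{\omega(t)=r\}}-\pi_r$ and $\sigma_r^2=\pi_r$. Let column $r$ of $\bb N$ be the centered random part of these increments in state $r$, so that $\bb N\boldsymbol\pi=\bb 0$. Assumption~\ref{as:noise} holds because $\E[\bxi\bxi^T]=\mathrm{diag}(\boldsymbol\pi)-\boldsymbol\pi\boldsymbol\pi^T$ and, for $\|\bb h\|_\infty\le1$,
\[
\E e^{\bb h^T\bxi}\le\exp\Big(\sum_r\pi_r(e^{h_r}-1-h_r)\Big)\le e^{\|\bb h\|_\sigma^2}.
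\]
Assumption~\ref{as:basic} holds with bound $5\beta pJ$ and margin $\epsilon/(4\beta pJ)$, at the point where every $x_{ra}$ equals that margin. In particular $P\ge2\beta p$. The row norms of $\bb N$ are at most $2\beta\sqrt p$ for the main queues and at most $1+\pi_r\sqrt p$ for $O_r$.

The given policy is a policy for the auxiliary system, with the same cost and main queues, and with $O_r\equiv0$. Theorem~\ref{thm:converse} gives a plan with $v_k=O(\Lambda^2)(q_k+\beta\sqrt p)$ for the main queues. The values $v'_r$ for the order queues satisfy $\sum_rv'_r=O(\Lambda^2p)$.

Run Algorithm~\ref{alg:main} with this plan and store its orders. When state $r$ occurs, execute up to one unit of the stored orders for $r$, and fill the rest of the slot with the default. The stored mass is exactly $O_r(t)$. Over the slots $t_0,\ldots,t-1$, the real cost and net inflows differ from the auxiliary ones by at most $2\beta\sum_r(O_r(t_0)+O_r(t))$. In particular, the long-run costs agree. By Lemma~\ref{lm:inflow}, the real net inflow to queue $k$ over these slots is at most
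\begin{align*}
4v_k+D(t_0,t)+2\beta\sum_r\big(O_r(t_0)+O_r(t)\big)
&\overset{(a)}\le4v_k+16\beta\sum_rv'_r+D(t_0,t)+U(t_0)+U(t)\\
&\overset{(b)}\le4v_k+16\beta\sum_rv'_r+2U(t).
\end{align*}
Here (a) uses $O_r(t)\le4v'_r+\max_{t_1\le t}D(t_1,t)$ and $2\beta p\,D(t_1,t)\le U(t)$, which holds because $1\le2\beta p\le P$. Step (b) uses $U(t_0)+D(t_0,t)\le U(t)$. Maximize over $t_0$ and take expectations.
\end{proof}

\section{An Example with a Logarithmic Gap}\label{sec:example}

The factor $\log^2P$ in Theorem~\ref{thm:main} cannot be replaced by $o(\log P)$, whatever online algorithm is used. The example below adapts the admission control phenomenon discovered by Spencer, Sudan and Xu \cite{SSX14}.

Let $a(t)$ be i.i.d.\ Bernoulli with mean $3/4$, and let $\epsilon\in(0,1/4]$. An overloaded queue diverts $x(t)\in[0,1]$ units to a second server:
\[
Q_1(t+1)=\big(Q_1(t)+a(t)-\tfrac12-x(t)\big)^+,\qquad Q_2(t+1)=\big(Q_2(t)+x(t)-\tfrac14-2\epsilon\big)^+ .
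\]
There is no cost. Assumption~\ref{as:basic} holds at $\hat x=1/4+\epsilon$ after adding the slack variable $1-x$, and $P=O(1/\epsilon)$ for $\delta=1$.

\begin{Thm}\label{thm:lower}
Some clairvoyant policy has $q_1\le3/8$ and $q_2<\infty$. Every online policy with finite backlogs has $4q_1\ge\log_8(1/\epsilon)-5$.
\end{Thm}

\begin{proof}
Let $F(t)=\sup_{t'\ge t}\sum_{s=t}^{t'-1}(\frac12-a(s))$. This variable has an exponential tail, and $\E F(t)\le3/8$ by Kingman's bound. Since $F(t)=(\frac12-a(t)+F(t+1))^+$, the action
\[
x(t)=a(t)-\tfrac12+F(t)-F(t+1)
\]
lies in $[0,1/2]$. Induction gives $Q_1(t)\le F(t)$. By \eqref{eq:lindley},
\[
Q_2(t)\le\max_{t_0\le t}\sum_{s=t_0}^{t-1}\big(a(s)-\tfrac34-\epsilon\big)+\max_{t_0\le t}\big(F(t_0)-\epsilon(t-t_0)\big).
\]
Both terms have expectations bounded uniformly in $t$.

Now take an online policy with finite backlogs, and let $u_1(t)$ be the unused service of queue 1. Adding the two queue equations gives
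\[
\sum_{t<T}\E u_1(t)\le\E Q_1(T)+\E Q_2(T)+2\epsilon T .
\]
The right side is $2\epsilon T+o(T)$ along a subsequence. Let $\ell=\lceil4q_1\rceil+3$. For large $T$, Markov's inequality shows that $Q_1(t)\le2q_1+1$ in at least $T/2$ of the first $T$ slots, in expectation. Independently of $Q_1(t)$, there is no arrival in slots $t,\ldots,t+\ell-1$ with probability $4^{-\ell}$. When both events occur, at least $1/2$ unit of service is unused in those slots. Each slot lies in at most $\ell$ such windows, so $2\epsilon\ell\ge4^{-\ell}/4$. Hence $8^\ell\ge1/(8\epsilon)$, and the claim follows from $\ell\le4q_1+4$.
\end{proof}

\section{Conclusions}

For linear and separable convex programs with random arrivals, a second-order cone program describes all achievable costs and backlogs, up to a squared logarithmic factor and an additive term per queue. An affine function of a few moving averages attains the bound. Neither nonlinear feedback nor knowledge of the future can do substantially better.

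The result has limits. The constants are large and have not been optimized, and the arrival means and variances are assumed known. The plan is computed centrally, and an action may depend on the arrivals at every source. The additive term makes the guarantee weak for queues whose optimal backlog is far below one arrival. It remains open whether the true gap is $\log P$ or $\log^2P$, and whether the dependence on the block dimension in Theorem~\ref{thm:convex} is necessary.

\begin{thebibliography}{99}

\bibitem{AW26} T.~Ameen and W.~Wang, \emph{Approaching optimal scaling of queue size for an input-queued switch}, arXiv:2610.37521 (2026).

\bibitem{BGGN04} A.~Ben-Tal, A.~Goryashko, E.~Guslitzer, and A.~Nemirovski, \emph{Adjustable robust solutions of uncertain linear programs}, Mathematical Programming, 99 (2004).

\bibitem{BG02} R.~A. Berry and R.~G. Gallager, \emph{Communication over fading channels with delay constraints}, IEEE Transactions on Information Theory, 48 (2002).

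\bibitem{BPT94} D.~Bertsimas, I.~C. Paschalidis, and J.~N. Tsitsiklis, \emph{Optimization of multiclass queueing networks: polyhedral and nonlinear characterizations of achievable performance}, Annals of Applied Probability, 4 (1994).

\bibitem{DL08} J.~G. Dai and W.~Lin, \emph{Asymptotic optimality of maximum pressure policies in stochastic processing networks}, Annals of Applied Probability, 18 (2008).

\bibitem{GKM06} P.~J. Goulart, E.~C. Kerrigan, and J.~M. Maciejowski, \emph{Optimization over state feedback policies for robust control with constraints}, Automatica, 42 (2006).

\bibitem{HN11} L.~Huang and M.~J. Neely, \emph{Delay reduction via Lagrange multipliers in stochastic network optimization}, IEEE Transactions on Automatic Control, 56 (2011).

\bibitem{Kingman62} J.~F.~C. Kingman, \emph{Some inequalities for the queue GI/G/1}, Biometrika, 49 (1962).

\bibitem{KK94} S.~Kumar and P.~R. Kumar, \emph{Performance bounds for queueing networks and scheduling policies}, IEEE Transactions on Automatic Control, 39 (1994).

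\bibitem{MS16} S.~T. Maguluri and R.~Srikant, \emph{Heavy traffic queue length behavior in a switch under the MaxWeight algorithm}, Stochastic Systems, 6 (2016).

\bibitem{Neely06} M.~J. Neely, \emph{Super-fast delay tradeoffs for utility optimal fair scheduling in wireless networks}, IEEE Journal on Selected Areas in Communications, 24 (2006).

\bibitem{Neely07} M.~J. Neely, \emph{Optimal energy and delay tradeoffs for multiuser wireless downlinks}, IEEE Transactions on Information Theory, 53 (2007).

\bibitem{Neely10} M.~J. Neely, \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}, Morgan \& Claypool, 2010.

\bibitem{PT99} C.~H. Papadimitriou and J.~N. Tsitsiklis, \emph{The complexity of optimal queuing network control}, Mathematics of Operations Research, 24 (1999).

\bibitem{SWZ14} D.~Shah, N.~S. Walton, and Y.~Zhong, \emph{Optimal queue-size scaling in switched networks}, Annals of Applied Probability, 24 (2014).

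\bibitem{SSX14} J.~Spencer, M.~Sudan, and K.~Xu, \emph{Queuing with future information}, Annals of Applied Probability, 24 (2014).

\bibitem{Stolyar04} A.~L. Stolyar, \emph{MaxWeight scheduling in a generalized switch: state space collapse and workload minimization in heavy traffic}, Annals of Applied Probability, 14 (2004).

\bibitem{Talagrand96} M.~Talagrand, \emph{How much are increasing sets positively correlated?}, Combinatorica, 16 (1996).

\bibitem{TE92} L.~Tassiulas and A.~Ephremides, \emph{Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks}, IEEE Transactions on Automatic Control, 37 (1992).

\bibitem{XSRG26} R.~Xie, Z.~Scully, R.~Righter, and I.~Grosof, \emph{Optimal scheduling in generalized switch in heavy traffic}, arXiv:2609.17735 (2026).

\bibitem{YN17} H.~Yu and M.~J. Neely, \emph{A simple parallel algorithm with an $O(1/t)$ convergence rate for general convex programs}, SIAM Journal on Optimization, 27 (2017); arXiv:1512.08370.

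\bibitem{YN18} H.~Yu and M.~J. Neely, \emph{A new backpressure algorithm for joint rate control and routing with vanishing utility optimality gaps and finite queue lengths}, IEEE/ACM Transactions on Networking, 26 (2018).

\end{thebibliography}

\end{document}
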